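\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\fD}{\mathfrak D}

\title{Differential Forms in $p$-adic Families\\ with Arbitrary Reduction}
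\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a semistable hyperelliptic curve in odd residue characteristic, Kausz and Kunzweiler expressed the lattice of integral differential forms by a formula in the roots of its equation. We prove that a finite formula exists for every family of smooth proper varieties over every $p$-adic field. There is no condition on the dimension, on $p$ or on the reduction, and no regular model is assumed to exist. For a family over a number field, the valuation of a generator of the determinant of the lattice is the sum of a piecewise monomial term, which is the same at all primes, and a correction which takes finitely many values at each prime. In particular this describes the local Birch and Swinnerton-Dyer period for all curves of a given genus.
\end{abstract}

\section{Introduction}

Let $K$ be a $p$-adic field, that is, a finite extension of $\QQ_p$. We write $R$ for its ring of integers, $\pi$ for a uniformiser and $v$ for the valuation with $v(\pi)=1$. The prime $p$ is arbitrary.

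Let $X/K$ be a smooth proper variety of dimension $n$. Its lattice of \emph{integral forms} is
\[
\Lambda(X)=\bigcap_{\cX}H^0(\cX,\omega_{\cX/R})\subset H^0(X,\Omega^n_{X/K}),
\]
where $\cX$ runs over the normal proper flat models of $X$ and $\omega_{\cX/R}$ is the canonical sheaf. If $X$ has a regular model, this model alone computes $\Lambda(X)$.

By a \emph{family} over a field $F$ we mean a smooth proper morphism $X\to S$ of pure relative dimension $n$, with $S\subset\Aff^m_F$ locally closed, together with sections $\omega_1,\dots,\omega_g$ of $\Omega^n_{X/S}$ which restrict to a basis of the regular $n$-forms on each fibre. Examples are the curves $y^2=f(x)$ of genus $g$ with the forms $x^{i-1}dx/2y$, and the smooth hypersurfaces of a given degree and dimension with their residue forms. In both cases a point $s\in S(K)$ is the list of coefficients of an equation.

We consider two problems.
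\begin{enumerate}
\item Express a basis of $\Lambda(X_s)$ as a function of $s$.
\item Let $\lambda_s\cdot\omega_1\wedge\dots\wedge\omega_g$ generate $\det\Lambda(X_s)$. Express $v(\lambda_s)$ as a function of $s$.
\end{enumerate}

For semistable hyperelliptic curves and odd $p$, both were solved by Kunzweiler \cite{Kun}, building on work of Kausz \cite{Kausz}. Her basis is triangular, and its exponents are linear in the depths of the clusters of roots of $f$. We show that an answer of this shape exists for every family and every $p$.

\subsection{Motivation}

For a curve with a rational point, $\Lambda(X)$ is the lattice of N\'eron differentials of the Jacobian. The numbers $v(\lambda_s)$ are then the local corrections needed to obtain the period in the Birch and Swinnerton-Dyer conjecture. They are usually found one curve at a time, by computing a regular model \cite{vB}. The number of blow-ups this takes is unbounded in a family, so the procedure does not yield a formula.

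For elliptic curves, a formula at all primes follows from the congruence conditions of Kraus \cite{Kraus}. Beyond the semistable hyperelliptic case, there are explicit descriptions for curves which are non-degenerate with respect to their Newton polygon \cite{Dok} and for hyperelliptic curves with suitable cluster pictures \cite{Mus}. There is an algorithm for superelliptic curves of exponent prime to $p$ \cite{KW}, and there are recent results in genus two \cite{Liu26}. To our knowledge, the existence of a finite formula for general curves with wild reduction was open.

In higher dimension, integrality of canonical forms is measured by the weight function of Musta\c{t}\u{a} and Nicaise \cite{MN}; see also \cite{Tem}. Here even the case-by-case procedure is unavailable, since regular models in mixed characteristic are known to exist only for $n\le2$ \cite{CP}.

\subsection{Results}

A subset of $K^m$ is \emph{semialgebraic} if it is a finite Boolean combination of sets of the form $\{s:\varphi(s)\text{ is an $i$-th power}\}$, with $\varphi$ a polynomial. Inequalities between valuations of polynomials are semialgebraic conditions, and so are congruences on their leading $\pi$-adic digits. A function is semialgebraic if its graph is.

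\begin{thm}[Theorem \ref{thm:basis}]\label{thm:basis_int}
Let $X\to S$ be a family over a $p$-adic field $K$. Then $S(K)$ has a finite partition into semialgebraic sets, on each of which an $R$-basis of $\Lambda(X_s)$ is given by
\[
\mu_i=\pi^{e_i}\Big(\omega_i+\sum_{j<i}z_{ij}(s)\,\omega_j\Big),\qquad
e_i=\frac1{d_i}\,v\Big(\frac{\varphi_i(s)}{\psi_i(s)}\Big),\qquad i=1,\dots,g.
\]
Here the $z_{ij}$ are semialgebraic functions, the $d_i$ are positive integers, and $\varphi_i,\psi_i$ are polynomials without zeros on the set in question.
\end{thm}

The $z_{ij}$ take the place of the coefficients which are formed in \cite{Kun} from centres of clusters. That paper also uses the fact that only the components belonging to principal clusters have to be tested. This has a general counterpart as well.

\begin{thm}[Theorem \ref{thm:test}]\label{thm:test_int}
For every family over $K$ there is an integer $e_0$ with the following property. If $s\in S(K)$ and a regular $n$-form on $X_s$ is not integral, then it has a pole along a component of multiplicity at most $e_0$ of the special fibre of some normal model.
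\end{thm}

The third result compares different primes. Let $F$ be a number field. A \emph{piecewise monomial function} on $S$ is given by finitely many cases, each a Boolean combination of conditions $v(\varphi(s))\le v(\psi(s))$, and in each case by an expression $\frac1d v(\varphi(s)/\psi(s))$. All polynomials have coefficients in $F$, so the function can be evaluated over every $p$-adic field containing $F$.

\begin{thm}[Theorem \ref{thm:lambda}]\label{thm:lambda_int}
Let $X\to S$ be a family over a number field $F$. There is a piecewise monomial function $\ell$ on $S$ such that for every $p$-adic field $K\supset F$ and every $s\in S(K)$
\[
v(\lambda_s)=\ell(s)+\varepsilon_K(s),
\]
where $\varepsilon_K$ takes finitely many values, each on a semialgebraic set. For all but finitely many $p$, we have $\varepsilon_K(s)=0$ whenever $X_s$ has semistable reduction.
\end{thm}

For the hyperelliptic family and almost all $p$, the function $\ell$ is therefore the cluster formula of \cite{Kun}. The simplest example already shows what the correction looks like.

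\begin{ex}
Consider the curves $y^2=x^3+s$ over $\QQ_p$ with $\omega_1=dx/2y$. One can take $\ell(s)=v(s)/6$. If $0\le v(s)<6$, the equation is minimal unless $p=2$ and $s\equiv16 \bmod 64$. Hence
\[
\varepsilon_{\QQ_p}(s)=\Big\lfloor\frac{v(s)}6\Big\rfloor-\frac{v(s)}6+
\begin{cases}
1,&\text{if $p=2$, $v(s)\equiv4\bmod 6$ and $2^{-v(s)}s\equiv1\bmod4$},\\
0,&\text{otherwise.}
\end{cases}
\]
\end{ex}

We deduce that the generating series of the local densities of $v(\lambda_s)$ is a rational function. For families of curves we also show that the formulas of Theorem \ref{thm:basis_int} can be produced by an algorithm (Corollary \ref{cor}). In higher dimension our results are existence statements, since they involve finitely many constants which we do not compute. At the finitely many exceptional primes we make no claim of uniformity in $K$.

\begin{rem}
Theorem \ref{thm:basis_int} is false over $\mathbb F_p((\pi))$, even for $n=0$. Take the family $y^p-y=s$ with the basis $1,y,\dots,y^{p-1}$. Let $s=\pi^{-pa}-\pi^{-a}+\pi^{-b}$ with $1\le b\le a$ and $p\nmid b$. Then $\Lambda(X_s)$ is the inverse different and $2v(\lambda_s)=-(p-1)(b+1)$. But for large $a$, the valuation of a fixed polynomial at $s$ does not depend on $b$.
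\end{rem}

\subsection{Outline}

Integrality is a condition on all models at once. It involves infinitely many valued fields, with unbounded wild ramification and imperfect residue fields, so quantifier elimination does not apply to it. We make no attempt to describe these fields. Instead we show that a pole on one fibre can be transported to other fibres without changing the field in which it is seen.

Section \ref{sec:forms} collects the facts we need on integral forms and definable sets. The transport is carried out in Section \ref{sec:move}. It uses toroidalisation in characteristic zero \cite{ADK} and a logarithmic form of Hensel's lemma. This combination is due to Denef \cite{De16}, who used it to reprove the theorems of Ax, Kochen and Er\v{s}ov. In our version the valuations of the boundary coordinates are allowed to change, and this reduces the whole family to finitely many of its fibres. Theorems \ref{thm:basis_int} and \ref{thm:test_int} are proved in Section \ref{sec:basis}, and Theorem \ref{thm:lambda_int} in Section \ref{sec:lambda}.

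\section{Integral Forms and Definable Sets}\label{sec:forms}

The material in this section is standard. Valuations on extensions of $K$ are normalised to extend $v$, and the superscript $h$ denotes henselisation.

\begin{defn}
A \emph{test field} $L$ is the henselisation of a finitely generated valued extension of $K$ whose transcendence degree and residual transcendence degree are both $n$. A \emph{test point} of a $K$-variety is a point with values in a test field.
\end{defn}

Let $T_1,\dots,T_n\in\OO_L$ lift a transcendence basis of the residue field. Then $L$ is finite over $K(T)^h$, where $K(T)$ carries the Gauss valuation. In particular $v(L^\times)=e_L^{-1}\ZZ$ for an integer $e_L$. By transitivity of canonical sheaves \cite[Section 6.4]{Liu02}, the canonical module of $\OO_L/R$ is
\[
\fD_{L/K(T)^h}^{-1}\,dT_1\wedge\dots\wedge dT_n\subset\Omega^n_{L/K},
\]
where $\fD$ is the different. For $\eta\in\Omega^n_{L/K}$, let $v_L(\eta)$ be the valuation of the quotient of $\eta$ by a generator of this module, and put
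\[
w_L(\eta)=v_L(\eta)+\frac1{e_L}-1.
\]
Up to the shift by $1$, this is the weight of \cite{MN}. Note that $w_L(a\eta)=v(a)+w_L(\eta)$ and $\lceil w_L(\eta)\rceil=\lfloor v_L(\eta)\rfloor$.

Let $X/K$ be smooth of pure dimension $n$, not necessarily proper, and let $\omega$ be a regular $n$-form on $X$. We define
\[
\ord(X,\omega)=\inf_{L,\ P\in X(L)}\lceil w_L(P^*\omega)\rceil\in\ZZ\cup\{\pm\infty\},
\]
where $L$ runs over all test fields. If $P^*\omega\ne0$, then $P$ maps to a generic point of $X$, and $L$ is finite over the test field $K(P)^h$.

\begin{lem}\label{lem:weight}
Let $L$ be a test field.
\begin{enumerate}[(i)]
\item If $L'/L$ is finite, then $w_{L'}(\eta)\ge w_L(\eta)$, with equality if $L'/L$ is tamely ramified.
\item For all $y_1,\dots,y_n\in L^\times$ we have $w_L(\dlog y_1\wedge\dots\wedge\dlog y_n)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $v_{L'}(\eta)=v_L(\eta)+v(\fD_{L'/L})$. The trace maps the maximal ideal of $\OO_{L'}$ into that of $\OO_L$. Hence $v(\fD_{L'/L})\ge 1/e_L-1/e_{L'}$, and equality holds in the tame case.

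(ii) We may assume that the $y_i$ are algebraically independent and, after inverting some of them, that they lie in $\OO_L$. By (i) we may take $L=K(y)^h$. The valuation is then given by a prime divisor over $\Aff^n_R$. Its log discrepancy with respect to the normal crossings divisor $\pi y_1\cdots y_n=0$ is $e_L$ times the number in the statement. It is non-negative by \cite[Corollary 2.11]{Kol}.
\end{proof}

We say that $X$ has \emph{semistable reduction} if it has a proper model which, \'etale locally, is \'etale over $\Spec R[x_0,\dots,x_n]/(x_0\cdots x_j-\pi)$ for some $j$.

\begin{lem}\label{lem:lattice}
Let $X/K$ be smooth and proper, and let $K'/K$ be finite with ring of integers $R'$.
\begin{enumerate}[(i)]
\item $\Lambda(X)=\{\omega:\ord(X,\omega)\ge0\}$, and this is a lattice of full rank in $H^0(X,\Omega^n_{X/K})$.
\item If $\cX$ is a regular proper model, then $\Lambda(X)=H^0(\cX,\omega_{\cX/R})$.
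\item $\Lambda(X_{K'})\subset\Lambda(X)\otimes_RR'$, with equality if $X$ has semistable reduction.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each component of the special fibre of a normal model gives a test point. Conversely, by Lemma \ref{lem:weight}(i) it suffices to consider test points with $L=K(P)^h$. Choosing $T_1,\dots,T_n$ in $K(P)$ and normalising the closure of their graph over any model, we see that such a point comes from a component.

By Lemma \ref{lem:weight}(ii), the sections of $\Omega^n_{\cX/R}$ on any proper model are integral, so $\Lambda(X)$ has full rank. It contains no $K$-line, and since $K$ is complete it is finitely generated.

(ii) All discrepancies over a regular scheme are non-negative \cite[Corollary 2.11]{Kol}.

(iii) Let $\eta\in\Lambda(X_{K'})$ and $\beta\in\fD_{K'/K}^{-1}$. Let $P\in X(L)$ be a test point. In each factor $L'$ of $L\otimes_KK'$, the form $\beta\eta$ lies in the canonical module of $\OO_{L'}/R$. The trace maps this module into the canonical module of $\OO_L/R$. So $\Tr_{K'/K}(\beta\eta)\in\Lambda(X)$. Letting $\beta$ run through the dual of an $R$-basis of $R'$ gives the inclusion.

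On a semistable model $\cX$, a section of $\omega_{\cX/R}$ is \'etale locally a multiple of $\dlog x_1\wedge\dots\wedge\dlog x_n$ by a regular function. A test point lifts to such a chart after an unramified extension. By Lemma \ref{lem:weight}, applied over $K'$, the section lies in $\Lambda(X_{K'})$.
\end{proof}

We use three facts about first-order definable sets over $K$.
\begin{enumerate}[(P1)]
\item Definable sets are semialgebraic \cite{Mac,PR}. Formulas may contain $v$, integer variables $j$, and conditions $x\in\pi^j(1+\pi^NR)$ with $N$ fixed. The latter are allowed because $\pi^{\ZZ}(1+\pi^NR)$ has finite index in $K^\times$.
\item A definable family of non-empty sets has a semialgebraic section \cite{vdD}.
\item If $\xi$ is a semialgebraic function with values in $K^\times$, then $v(\xi)$ has the form $\frac1dv(\varphi/\psi)$ on each set of a finite semialgebraic partition \cite{De84}. Indeed, $\xi$ is piecewise a root of a non-zero polynomial whose coefficients are polynomials in $s$, and two of its terms must have the same finite valuation.
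\end{enumerate}
We also use three facts about algebraically closed, non-trivially valued fields containing $F$. They follow from quantifier elimination, o-minimality of the value group and the compactness theorem; see \cite{HHM}.
\begin{enumerate}[({A}1)]
\item Every extension of such fields is elementary.
\item The infimum of a definable family of subsets of the value group is a definable function of the parameters. Where it is finite, it is piecewise monomial.
\item For each definable family $(Z_s)$ there is an integer $d_0$ such that, if $s$ has coordinates in a $p$-adic field $K\supset F$ and $Z_s$ is non-empty, then $Z_s$ has a point of degree at most $d_0$ over $K$. Indeed, by (A1) it has a point which is algebraic over $F(s,\pi)$, and compactness bounds the degree.
\end{enumerate}

\section{Moving Test Points between Fibres}\label{sec:move}

\begin{defn}
A \emph{toroidal family} over a field of characteristic zero consists of
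\begin{enumerate}[(i)]
\item a morphism $f:Y\to B$ of smooth proper varieties of pure dimensions $r+n$ and $r$;
\item strict normal crossings divisors $D\subset Y$ and $E\subset B$, with complements $Y^\circ$ and $B^\circ$, such that $f(Y^\circ)\subset B^\circ$ and $f^*\Omega^1_B(\log E)\to\Omega^1_Y(\log D)$ is locally split injective;
\item a nowhere vanishing section $\omega$ of $\Omega^n_{Y^\circ/B^\circ}$.
\end{enumerate}
\end{defn}

We cover $B$ by finitely many affine open sets $V$, each with an \'etale map $(t_1,\dots,t_r):V\to\Aff^r$ such that $E\cap V$ is the divisor of $t_1\cdots t_r$. The main result of this section expresses the order of $\omega$ on a fibre through the valuations and leading digits of the $t_i$.

\begin{thm}\label{thm:formula}
Consider a toroidal family over $K$. Then $B(K)$ is a finite union of semialgebraic sets $\cB\subset V(K)$, each of which has the following property. There are an integer $N\ge1$ and finitely many \emph{types} $\tau$, each carrying a finite set $J$, vectors $\alpha_0,\dots,\alpha_r\in\ZZ^J$, elements $\beta_1,\dots,\beta_r\in K^\times$ and an integer $c_\tau$, such that for all $s\in\cB\setminus E$
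\begin{equation}\label{eq:formula}
\ord(Y_s^\circ,\omega)=\inf_{\tau,k}\ \big(c_\tau+\langle\alpha_0,k\rangle\big).
\end{equation}
The infimum is taken over all types $\tau$ and all $k\in\ZZ_{\ge0}^J$ with
\begin{equation}\label{eq:cong}
t_i(s)\in\beta_i\,\pi^{\langle\alpha_i,k\rangle}(1+\pi^NR),\qquad i=1,\dots,r.
\end{equation}
Each term of \eqref{eq:formula} is realised by a test point of $Y_s^\circ$ with values in a field $L_\tau$ which depends only on $\tau$.
\end{thm}

We first explain why toroidal families suffice. Then we set up local charts, construct the transport in Proposition \ref{prop:move}, and deduce the theorem.

\begin{lem}\label{lem:reduce}
Let $F$ have characteristic zero, let $X\to S$ be a smooth morphism of $F$-varieties of pure relative dimension $n$, and let $\omega\in H^0(X,\Omega^n_{X/S})$. Then $S$ is a finite disjoint union of locally closed subvarieties $S'$ with the following property. There are finitely many toroidal families, with $S'$ open in $B^\circ$ for each of them, such that for all $s\in S'$ the disjoint union of the $Y_s^\circ$ is a dense open subset of $\{\omega\ne0\}\subset X_s$, compatibly with the forms.

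In particular, for every $p$-adic field $K\supset F$ and $s\in S'(K)$, the order $\ord(X_s,\omega)$ is the minimum of the orders $\ord(Y_s^\circ,\omega)$.
\end{lem}

\begin{proof}
By Noetherian induction it suffices to find a non-empty open $S'$. Replace $X$ by the open set where $\omega\ne0$, and shrink $S$ to make it smooth and irreducible. Then $X$ is a disjoint union of irreducible varieties dominating $S$, and we may treat these separately.

Compactify to a dominant morphism $\bar X\to\bar S$ of proper varieties. The weak toroidalisation theorem \cite[Theorem 1.1]{ADK} gives smooth modifications $Y\to\bar X$ and $B\to\bar S$ over $F$, with strict normal crossings boundaries, such that $Y\to B$ is a toroidal morphism and $Y^\circ$ maps isomorphically onto a dense open subset of $X$. In characteristic zero a dominant toroidal morphism satisfies condition (ii).

Choose $S'$ so small that $B\to\bar S$ is an isomorphism over $S'$, that $S'\subset B^\circ$, and that the fibres of $X\setminus Y^\circ$ over $S'$ have dimension less than $n$. The last statement holds because test points with $P^*\omega\neq0$ map to generic points.
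\end{proof}

Fix a toroidal family. Each $f^{-1}(V)$ is covered by finitely many affine \emph{charts} $U$ of the following kind. The divisor $D\cap U$ has a reduced equation $x_1\cdots x_q$. The functions $t_1,\dots,t_r$ extend to a list $t_1,\dots,t_{r+n}$ whose logarithmic differentials are a basis of $\Omega^1_U(\log D)$. Finally,
\begin{equation}\label{eq:chart}
t_l=u_l\,x^{\alpha_l}\quad(1\le l\le r+n),\qquad
\omega=u_0\,x^{\alpha_0}\,\dlog t_{r+1}\wedge\dots\wedge\dlog t_{r+n},
\end{equation}
with units $u_l$ on $U$ and $\alpha_l\in\ZZ^q$. Such charts exist because $\Omega^1_Y(\log D)$ is locally generated by the logarithmic differentials of functions which are invertible outside $D$.

\begin{lem}\label{lem:etale}
The following morphism is \'etale:
\[
\Phi:U\times\Gm^q\to\Aff^q\times\Gm^{r+n},\qquad
(P,\eta)\mapsto(\xi,\zeta),\quad \xi_j=\frac{x_j(P)}{\eta_j},\quad\zeta_l=u_l(P)\,\eta^{\alpha_l}.
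\]
Moreover $t_l=\zeta_l\,\xi^{\alpha_l}$ for all $l$.
\end{lem}

\begin{proof}
The identity follows from \eqref{eq:chart}. The forms $\dlog t_l$ and $\dlog\eta_j$ are a basis of the $1$-forms on $U\times\Gm^q$ with logarithmic poles along $D$. Each $\dlog x_j$ is a combination of the $\dlog t_l$, so we may replace the $\dlog\eta_j$ by the $\dlog\xi_j$. By the identity we may then replace the $\dlog t_l$ by the $\dlog\zeta_l$. Since $\xi_1\cdots\xi_q$ is a reduced equation of $D$, the form $\bigwedge d\xi_j\wedge\bigwedge\dlog\zeta_l$ is regular and has no zeros.
\end{proof}

For a closed subvariety of affine space, we call a point with values in a valued field $L$ \emph{integral} if its coordinates lie in $\OO_L$. Congruences between points refer to these coordinates. It is essential in the next lemma that the constants do not depend on $L$.

\begin{lem}\label{lem:hensel}
Let $W$ be a closed subvariety of an affine space over $K$ and let $\Psi:W\to\Aff^d$ be \'etale. Let $L$ run over the real-valued extensions of $K$.
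\begin{enumerate}[(i)]
\item There is an integer $c_0\ge1$ such that two integral points of $W(L)$ coincide if they are congruent modulo $\pi^{c_0}$ and have the same image under $\Psi$.
\item For every $c\geq 1$ there is an $N_0$ with the following property. If $L$ is henselian, $Q\in W(L)$ is integral and $y\equiv\Psi(Q)\bmod\pi^{N_0}$, then $y=\Psi(Q')$ for some $Q'\in W(L)$ with $Q'\equiv Q\bmod\pi^c$.
\end{enumerate}
\end{lem}

\begin{proof}
We can write $\OO(W)=K[y][Z_1,\dots,Z_j]/(G_1,\dots,G_j)$ with invertible Jacobian determinant $\Delta=\det(\partial G/\partial Z)$ \cite[Tag 00U9]{Stacks}. A regular function on $W$ is a polynomial in the given coordinates. Hence it is bounded and Lipschitz on integral points, with constants independent of $L$. This applies to $y$, $Z$ and $\Delta^{-1}$.

After rescaling, we may thus assume that the $G_i$ have coefficients in $R$, that $y$ and $Z$ are integral at integral points, and that $v(\Delta)\le C$ there. By Newton's lemma, a change of $y$ of valuation $N_0>2C$ is compensated by a change of $Z$ of valuation at least $N_0-C$. Also, two solutions $Z$ for the same $y$ coincide if their difference has valuation greater than $C$. The given coordinates are polynomials in $y$ and $Z$, so both statements follow.
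\end{proof}

From now on the family is defined over $K$. Let $b\in B(K)$, choose $V$ containing $b$, and embed $V$ in affine space so that $b$ is integral. Let $c_0$ be given by Lemma \ref{lem:hensel}(i) for $(t_1,\dots,t_r)$, and put
\[
\cB=\{s\in V(K):s\equiv b\bmod\pi^{c_0}\}.
\]
This set is compact, open and semialgebraic, and a point of $\cB$ is determined by its values $t_1,\dots,t_r$. Since $B(K)$ is compact, finitely many such sets cover it. We fix one of them.

The preimage of $\cB$ in the Berkovich space $Y^{\mathrm{an}}$ is compact, because $Y$ is proper \cite[Section 3.4]{Ber}. Embed each chart $U$ over $V$ in affine space. The open subsets of the $U^{\mathrm{an}}$ on which all coordinates have absolute value less than $\rho$ cover this preimage for some $\rho$. After rescaling the coordinates, every point of $Y$ over $\cB$ with values in a real-valued field is therefore an integral point of some chart. On integral points, the $v(u_l)$ are bounded and the $v(x_j)$ are bounded below.

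\begin{prop}\label{prop:move}
There is an integer $N\ge1$ with the following property. Let $L$ be a henselian real-valued extension of $K$, and let $P\in U(L)$ be an integral point outside $D$ lying over $s\in\cB$. Suppose we are given
\begin{enumerate}[(a)]
\item $k\in\ZZ^q$ such that for each $j$ with $k_j\ne0$, both $v(x_j(P))$ and $v(x_j(P))+k_j$ are at least $N$;
\item $\theta_1,\dots,\theta_r\in1+\pi^NR$ and $\theta_{r+1},\dots,\theta_{r+n}\in1+\pi^N\OO_L$.
\end{enumerate}
Then there is an integral point $P'\in U(L)$, lying over a point of $\cB$, with
\[
t_l(P')=\theta_l\,\pi^{\langle\alpha_l,k\rangle}\,t_l(P),\qquad
v(x_j(P'))=v(x_j(P))+k_j,\qquad v(u_0(P'))=v(u_0(P)).
\]
If $L$ is a test field and $\theta_l=1$ for all $l>r$, then
\begin{equation}\label{eq:shift}
w_L(P'^*\omega)=w_L(P^*\omega)+\langle\alpha_0,k\rangle.
\end{equation}
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:hensel}(ii) to $\Phi$, to the point $Q=(P,1)$ and to the target
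\[
\xi_j=\pi^{k_j}x_j(P),\qquad\zeta_l=\theta_l\,u_l(P).
\]
By (a) and (b), this target is congruent to $\Phi(Q)$ modulo $\pi^{N-C}$ for a constant $C$. Given $c\geq 1$, for $N$ large enough it is thus the image of a point $(P',\eta)\equiv(P,1)\bmod\pi^c$. We choose $c$ so large that this congruence forces $v(u_0(P'))=v(u_0(P))$ and $f(P')\equiv s\bmod\pi^{c_0}$. These choices are independent of $L$, $P$, $k$ and $\theta$.

The $\eta_j$ are units and $x_j(P')=\eta_j\xi_j$, which gives the formula for $v(x_j(P'))$. The formula for $t_l(P')$ is the identity $t_l=\zeta_l\xi^{\alpha_l}$.

Put $s'=f(P')$. The values $t_1(s'),\dots,t_r(s')$ lie in $K$, so $s'$ is algebraic over $K$. Its conjugates have the same values, and they are all congruent to $b$ modulo $\pi^{c_0}$ because $K$ is complete. By the choice of $c_0$ they coincide. Hence $s'\in\cB$.

If $\theta_l=1$ for $l>r$, then $t_l(P')/t_l(P)$ lies in $K^\times$. So $\dlog t_l(P')=\dlog t_l(P)$ in $\Omega^1_{L/K}$, and \eqref{eq:shift} follows from \eqref{eq:chart}.
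\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We consider test points $P$ outside $D$ which lie over $\cB$ and are integral in a given chart $U$. Put
\[
J(P)=\{j:v(x_j(P))\ge N\}.
\]
Call $P$ \emph{reduced} if $v(x_j(P))<N+1$ for all $j$. The \emph{type} of a reduced point consists of $U$, of $J=J(P)$, and of the classes of $t_1(P),\dots,t_r(P)$ in $K^\times/(1+\pi^NR)$. We choose representatives $\beta_i$ of these classes, and we regard $\ZZ^J$ as a direct summand of $\ZZ^q$.

\medskip
\noindent\textbf{Claim 1:} There are finitely many types, and $\lceil w_L(P^*\omega)\rceil$ has a minimum $c_\tau$ on the reduced points of each type $\tau$.

On reduced points all $v(x_j)$ are bounded. By \eqref{eq:chart} the $v(t_i)$ are bounded as well. As the residue field of $K$ is finite, there are finitely many types. By \eqref{eq:chart} and Lemma \ref{lem:weight}(ii), $w_L(P^*\omega)\ge v(u_0x^{\alpha_0})$ is bounded below. We discard the types which contain no point with $P^*\omega\neq0$. For each remaining type, the minimum $c_\tau\in\ZZ$ is attained at a point $P_\tau$ with values in some test field $L_\tau$.

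\medskip
\noindent\textbf{Claim 2:} The left hand side of \eqref{eq:formula} is at least the right hand side.

Let $P\in Y_s^\circ(L)$ be a test point with $P^*\omega\ne0$, and choose a chart in which it is integral. Put $k_j=\lfloor v(x_j(P))\rfloor-N$ for $j\in J(P)$, and $k_j=0$ otherwise. Apply Proposition \ref{prop:move} with $-k$ and $\theta=1$. The resulting point $P'$ is reduced and $J(P')=J(P)$. If $\tau$ is its type, then $(\tau,k)$ satisfies \eqref{eq:cong}. By \eqref{eq:shift},
\[
\lceil w_L(P^*\omega)\rceil=\lceil w_L(P'^*\omega)\rceil+\langle\alpha_0,k\rangle\ge c_\tau+\langle\alpha_0,k\rangle .
\]

\medskip
\noindent\textbf{Claim 3:} Every term on the right hand side is realised by a point of $Y_s^\circ(L_\tau)$.

Let $(\tau,k)$ satisfy \eqref{eq:cong}. Then $t_i(s)=\theta_i\pi^{\langle\alpha_i,k\rangle}t_i(P_\tau)$ with $\theta_i\in1+\pi^NR$ for $i\le r$. Put $\theta_l=1$ for $l>r$, and apply Proposition \ref{prop:move} to $P_\tau$, $k$ and $\theta$. The resulting point $P'$ lies over a point of $\cB$ with the same values $t_i$ as $s$, and hence over $s$. By \eqref{eq:shift}, $\lceil w_{L_\tau}(P'^*\omega)\rceil=c_\tau+\langle\alpha_0,k\rangle$.
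\end{proof}

\section{A Basis for $\Lambda(X_s)$}\label{sec:basis}

Let $X\to S$ be a family over $K$. For $a=(a_1,\dots,a_g)$ we write $\omega_a=\sum a_i\omega_i$. We view this as a single relative form on $X\times\Aff^g\to S\times\Aff^g$, to which the results of the previous section apply.

\begin{thm}\label{thm:basis}
The set $S(K)$ has a finite partition into semialgebraic sets, on each of which an $R$-basis of $\Lambda(X_s)$ is given by
\[
\mu_i=\pi^{e_i}\Big(\omega_i+\sum_{j<i}z_{ij}(s)\,\omega_j\Big),\qquad
e_i=\frac1{d_i}\,v\Big(\frac{\varphi_i(s)}{\psi_i(s)}\Big),\qquad i=1,\dots,g.
\]
Here the $z_{ij}$ are semialgebraic functions, the $d_i$ are positive integers, and $\varphi_i,\psi_i$ are polynomials without zeros on the set in question. In particular $v(\lambda_s)=e_1+\dots+e_g$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:lattice}(i), the form $\omega_a$ fails to be integral on $X_s$ if and only if $\ord(X_s,\omega_a)<0$. By Lemma \ref{lem:reduce} and Theorem \ref{thm:formula}, the set of such $(s,a)$ is a finite union of sets, each cut out in a semialgebraic set by the condition that some $k\in\ZZ^J_{\ge0}$ satisfies \eqref{eq:cong} and $c_\tau+\langle\alpha_0,k\rangle<0$. By (P1), the set
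\[
\{(s,a)\in S(K)\times K^g:\omega_a\in\Lambda(X_s)\}
\]
is therefore semialgebraic.

Fix $i$. Among the vectors $a=(a_1,\dots,a_i,0,\dots,0)$ with $\omega_a\in\Lambda(X_s)$, consider those for which $v(a_i)$ is minimal. They form a definable family of sets. Since $\Lambda(X_s)$ is a lattice of full rank, these sets are non-empty and $a_i\ne0$ on them. By (P2) we can choose one such vector $(a_{i1}(s),\dots,a_{ii}(s),0,\dots,0)$ as a semialgebraic function of $s$.

By minimality, any element of $\Lambda(X_s)$ can be reduced to zero by subtracting $R$-multiples of these vectors for $i=g,\dots,1$. So they form a basis. Put $z_{ij}=a_{ij}/a_{ii}$ and $e_i=v(a_{ii})$. The shape of $e_i$ is given by (P3).
\end{proof}

\begin{thm}\label{thm:test}
There are finitely many test fields such that, for all $s\in S(K)$, a regular $n$-form $\omega$ on $X_s$ is integral if and only if $v_L(P^*\omega)\ge0$ for each of these fields $L$ and all $P\in X_s(L)$.

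Let $e_0$ be the largest of their ramification indices. If $\omega$ is not integral, it has a pole along a component of multiplicity at most $e_0$ of the special fibre of some normal model of $X_s$.
\end{thm}

\begin{proof}
Take the fields $L_\tau$ of Theorem \ref{thm:formula}, for all the toroidal families attached to $\omega_a$ by Lemma \ref{lem:reduce}. If $\ord(X_s,\omega)<0$, then some term of \eqref{eq:formula} is negative, and it is realised by a point $P$ with values in one of these fields $L$.

By Lemma \ref{lem:weight}(i), the form is not integral in $K(P)^h$ either. As in the proof of Lemma \ref{lem:lattice}(i), this field belongs to a component on a normal model. The multiplicity of the component divides $e_L$.
\end{proof}

\section{A Basis for $\det\Lambda(X_s)$}\label{sec:lambda}

In this section $F$ is a number field and $X\to S$ is a family over $F$.

\begin{thm}\label{thm:lambda}
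There are a piecewise monomial function $\ell$ on $S$ and an integer $M\ge1$ such that for every $p$-adic field $K\supset F$, the function
\[
\varepsilon_K(s)=v(\lambda_s)-\ell(s)
\]
takes finitely many values on $S(K)$, each on a semialgebraic set. If $p\nmid M$ and $X_s$ has semistable reduction, then $\varepsilon_K(s)=0$.
\end{thm}

In view of Theorem \ref{thm:basis}, the point is to find a function $\ell$ for which $\varepsilon_K$ is bounded. We first solve the same problem for a single form. For large $p$, the next proposition is a version in families of the computation of weights on a normal crossings model in \cite{MN}.

\begin{prop}\label{prop:sigma}
Let $X'\to S'$ be a smooth morphism of $F$-varieties of pure relative dimension $n$, and let $\omega$ be a relative $n$-form. There are an integer $M\geq 1$ and a function $\sigma$ on $S'$, definable in algebraically closed valued fields containing $F$ and possibly taking the values $\pm\infty$, such that the following hold for every $p$-adic field $K\supset F$.
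\begin{enumerate}[(i)]
\item There is a constant $C_K$ such that $\sigma(s)-C_K\le\ord(X'_s,\omega)\le\sigma(s)+C_K$ for all $s\in S'(K)$.
\item If $p\nmid M$, then $\ord(X'_s,\omega)=\lceil\sigma(s)\rceil$ for all $s\in S'(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:reduce} it suffices to treat $Y^\circ\to B^\circ$ for a toroidal family over $F$. Let $G$ be the divisor of $\omega$ as a logarithmic form, so that $G$ is the divisor of $x^{\alpha_0}$ on each chart. Choose a proper flat model $\mathcal Y$ of $Y$ over $\OO_F$ on which $G$ extends to a Cartier divisor $\mathcal G$. It can be obtained from any proper model by blowing up the closures of the components of $D$.

A point $P$ of $Y^\circ$ with values in a valued field extends to a point of $\mathcal Y$ with values in the valuation ring. Let $\gamma(P)$ be the valuation at $P$ of a local equation of $\mathcal G$. We set
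\[
\sigma(s)=\inf\{\gamma(P):P\in Y_s^\circ\},
\]
where $P$ runs over the points with values in an algebraically closed valued field. This function is definable by (A2), and it does not depend on the field by (A1).

\medskip
(i) We work over one of the finitely many sets $\cB$, and write $C$ for constants independent of $s$. The function $\gamma-v(u_0x^{\alpha_0})$ extends continuously to $U^{\mathrm{an}}$, so it is bounded on the integral points of each chart. For every test point $P$ of $Y_s^\circ$, Lemma \ref{lem:weight}(ii) therefore gives
\[
w_L(P^*\omega)\ge\gamma(P)-C\ge\sigma(s)-C.
\]

For the upper bound, let $j>\sigma(s)$ be an integer. By (A3) there is a point $P_0\in Y_s^\circ(K')$ with $\gamma(P_0)<j$, where $[K':K]$ is bounded independently of $s$ and $j$. Let $L=K'(T_1,\dots,T_n)^h$ with the Gauss valuation. Apply Proposition \ref{prop:move} to $P_0$ with $k=0$ and
\[
\theta=(1,\dots,1,\ 1+\pi^NT_1,\dots,1+\pi^NT_n).
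\]
We obtain a test point $P\in Y_s^\circ(L)$ at which $\dlog t_{r+i}=\pi^NdT_i/(1+\pi^NT_i)$. Hence
\begin{equation}\label{eq:upper}
w_L(P^*\omega)\le\gamma(P_0)+C+nN+v(\fD_{K'/K}).
\end{equation}
A $p$-adic field has only finitely many extensions of bounded degree. So the last term is bounded, and (i) follows.

\medskip
(ii) Choose $M$ such that, over $\OO_F[1/M]$, the charts extend to an affine open cover of $\mathcal Y$ by schemes $\mathcal U$ with the following properties: the $x_j$ are regular, the $u_l$ are units, $x^{\alpha_0}$ is an equation of $\mathcal G$, and $\Phi$ is \'etale. We also require $d_0!\mid M$, where $d_0$ is given by (A3) for the sets $\{P\in Y_s^\circ:\gamma(P)=\sigma(s)\}$.

Let $p\nmid M$. By (i) we may assume that $\sigma(s)$ is finite. Every test point lies in some $\mathcal U(\OO_L)$. So Lemma \ref{lem:weight}(ii) now gives $w_L(P^*\omega)\ge\gamma(P)\ge\sigma(s)$. It remains to find a test point with $w_L(P^*\omega)=\sigma(s)$.

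First, the infimum defining $\sigma(s)$ is attained. To see this, embed $\mathcal U$ in affine space and split $U\cap Y_s^\circ$ according to which coordinates vanish. Each piece is a closed subvariety of the torus whose coordinates are the non-vanishing ones together with the $x_j$. The valuations of its $\bar K$-points are the rational points of a finite union of closed rational polyhedra \cite[Chapter 3]{MS}. Integrality is a closed polyhedral condition, and on integral points $\gamma=\langle\alpha_0,v(x)\rangle$ is linear and bounded below. So it has a minimum.

Thus there is a point $P_0\in\mathcal U(R')\cap Y_s^\circ$ with $\gamma(P_0)=\sigma(s)$, where $R'$ is the ring of integers of an extension $K'$ of degree at most $d_0<p$. Put $(\xi^0,\zeta^0)=\Phi(P_0,1)$. Inside $(\mathcal U\times\Gm^q)_{R'}$, consider the closed subscheme given by $\xi=\xi^0$ and $\zeta_i=\zeta_i^0$ for $i\le r$. Let $\mathcal W$ be its connected component through $(P_0,1)$.

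The coordinates $T_i=\zeta_{r+i}$ make $\mathcal W$ \'etale over $\mathbb G^n_{m,R'}$. So $\mathcal W$ is irreducible, and its special fibre is non-empty. By Lemma \ref{lem:etale}, $t_i=t_i(s)$ on $\mathcal W$ for $i\le r$. Since $(t_1,\dots,t_r)$ is \'etale, the generic fibre of $\mathcal W$ lies over $s$.

A component of the special fibre of $\mathcal W$ now defines a test point $P\in Y_s^\circ(L)$. The field $L$ is unramified over $K'(T)^h$, hence tamely ramified over $K(T)^h$. At $P$ we have $v(x_j)=v(\xi^0_j)$ and $\dlog t_{r+i}=\dlog T_i$. By Lemma \ref{lem:weight}(i), $w_L(\dlog T_1\wedge\dots\wedge\dlog T_n)=0$. Therefore $w_L(P^*\omega)=\gamma(P_0)=\sigma(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lambda}]
Apply Proposition \ref{prop:sigma} to the form $\omega_a$ over $S\times\Aff^g$. This gives $M$ and a function $\sigma(s,a)$. By Lemma \ref{lem:lattice}(i), it is finite at all $p$-adic points with $a\ne0$. Define
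\begin{equation}\label{eq:ell}
\ell(s)=\inf_{A}\Big(v(\det A)-\sum_{i=1}^g\sigma(s,A_i)\Big),
\end{equation}
where $A$ runs over the invertible $g\times g$ matrices over an algebraically closed valued field for which $\sigma$ is finite on all rows $A_i$. By (A2), $\ell$ is piecewise monomial where it is finite.

Fix $K$ and $s\in S(K)$. For a finite extension $K'/K$ with ramification index $e'$, let $\lambda(K')$ be the valuation of the factor $\lambda_s$ computed over $K'$, and put $o_{K'}(a)=\ord(X_{s,K'},\omega_a)/e'$. Both are measured with respect to $v$. Since $o_{K'}$ is the order function of the lattice $\Lambda(X_{s,K'})$, we have
\begin{equation}\label{eq:det}
\lambda(K')=\min_{A\in\mathrm{GL}_g(K')}\Big(v(\det A)-\sum_{i=1}^go_{K'}(A_i)\Big).
\end{equation}

\medskip
\noindent\textbf{Claim 1:} $\lambda(K)-\ell(s)$ is bounded on $S(K)$.

Inserting a minimising matrix for $K$ into \eqref{eq:ell} and using Proposition \ref{prop:sigma}(i) gives $\ell(s)\le\lambda(K)+gC_K$.

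Conversely, let $j>\ell(s)$ be an integer. By (A3) there is a matrix $A$ for which the expression in \eqref{eq:ell} is less than $j$ and which is defined over an extension $K'$ of bounded degree. By Lemma \ref{lem:lattice}(iii), by \eqref{eq:det} and by Proposition \ref{prop:sigma}(i) over $K'$,
\[
\lambda(K)\le\lambda(K')\le j+gC_{K'}.
\]
Only finitely many fields $K'$ occur, which proves the claim. In particular $\ell$ is finite at all $p$-adic points, and we may redefine it to be zero wherever it is infinite.

\medskip
\noindent\textbf{Claim 2:} $\varepsilon_K$ takes finitely many values, each on a semialgebraic set.

The function $\varepsilon_K$ is bounded by Claim 1. It has bounded denominator, because $\ell$ is piecewise monomial. Its level sets are definable by Theorem \ref{thm:basis}, and hence semialgebraic.

\medskip
\noindent\textbf{Claim 3:} If $p\nmid M$ and $X_s$ has semistable reduction, then $\lambda(K)=\ell(s)$.

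By Lemma \ref{lem:lattice}(iii) the lattice commutes with finite base change. So $\lambda(K')=\lambda(K)$, and $o_{K'}(a)$ is the same for all fields $K'$ over which $a$ is defined. By Proposition \ref{prop:sigma}(ii) it equals $\lceil e'\sigma(s,a)\rceil/e'$. Choosing $K'$ with $e'\sigma(s,a)\in\ZZ$, we find $o_{K'}(a)=\sigma(s,a)$ for all $a\neq0$. Now compare \eqref{eq:ell}, evaluated over $\bar K$, with \eqref{eq:det}.
\end{proof}

\begin{cor}\label{cor}
Let $K$ be a $p$-adic completion of $F$.
\begin{enumerate}[(i)]
\item Suppose that $S$ is open in $\Aff^m$. Let $\rho_j$ be the normalised Haar measure of the set of $s\in S(K)\cap R^m$ with $v(\lambda_s)=j$. Then $\sum_{j\ge0}\rho_jT^j\in\QQ(T)$.
\item If $n=1$, there is an algorithm which computes the formulas of Theorem \ref{thm:basis} from equations for the family.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Theorem \ref{thm:basis}, $v(\lambda_s)$ is a definable function with values in $\ZZ$. For such a function the series is rational by Denef's theorem \cite{De84,De86}.

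(ii) Let $K_0$ be the algebraic closure of $F$ in $K$, and take $\pi\in F$. The field $K_0$ is an elementary substructure of $K$. First-order statements about $K$ or $\bar K$ with parameters in $K_0$ are decidable \cite{PR,HHM}. So the toroidal families, their charts, the sets $\cB$, the rescalings of coordinates and the bounds in (A3) can be found by exhaustive search. The proof of Lemma \ref{lem:hensel} gives explicit values for $c_0$ and $N$.

The proof of Theorem \ref{thm:formula} then gives a finite list containing all types, and a lower bound for the $c_\tau$. There is also a computable upper bound. If a type occurs, then by (A1) and (A3) the conditions defining it are met by a point $P_0$ of bounded degree over $K$ in the same fibre. The construction leading to \eqref{eq:upper} turns $P_0$ into a reduced test point of that type with explicitly bounded weight.

We thus obtain finitely many candidates for the function $\ord(X_s,\omega_a)$, one of which is correct. If two candidates differ, we can find a point $(s,a)$ over $K_0$ at which they do. The fibre $X_s$ is then a curve over a number field. Computing a regular model of it and using Lemma \ref{lem:lattice}(ii) eliminates at least one of the two. After finitely many steps we know the correct function. Finally, we enumerate formulas of the shape in Theorem \ref{thm:basis} until one is found which describes the same lattices.
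\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ADK} D. Abramovich, J. Denef and K. Karu. Weak toroidalization over non-closed fields. \emph{Manuscripta Math.}, 142:257--271, 2013.

\bibitem{Ber} V. Berkovich. \emph{Spectral Theory and Analytic Geometry over Non-Archimedean Fields}. American Mathematical Society, 1990.

\bibitem{vB} R. van Bommel. Numerical verification of the Birch and Swinnerton-Dyer conjecture for hyperelliptic curves of higher genus over $\QQ$ up to squares. \emph{Experimental Mathematics}, 2019.

\bibitem{CP} V. Cossart and O. Piltant. Resolution of singularities of arithmetical threefolds. \emph{J. Algebra}, 529:268--535, 2019.

\bibitem{De84} J. Denef. The rationality of the Poincar\'e series associated to the $p$-adic points on a variety. \emph{Invent. Math.}, 77:1--23, 1984.

\bibitem{De86} J. Denef. $p$-adic semi-algebraic sets and cell decomposition. \emph{J. Reine Angew. Math.}, 369:154--166, 1986.

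\bibitem{De16} J. Denef. Geometric proofs of theorems of Ax--Kochen and Er\v{s}ov. \emph{Amer. J. Math.}, 138:181--199, 2016.

\bibitem{Dok} T. Dokchitser. Models of curves over discrete valuation rings. \emph{Duke Math. J.}, 170, 2021.

\bibitem{vdD} L. van den Dries. Algebraic theories with definable Skolem functions. \emph{J. Symbolic Logic}, 49:625--629, 1984.

\bibitem{HHM} D. Haskell, E. Hrushovski and D. Macpherson. \emph{Stable Domination and Independence in Algebraically Closed Valued Fields}. Cambridge University Press, 2008.

\bibitem{Kausz} I. Kausz. A discriminant and an upper bound for $\omega^2$ for hyperelliptic arithmetic surfaces. \emph{Compositio Math.}, 115:37--69, 1999.

\bibitem{Kol} J. Koll\'ar. \emph{Singularities of the Minimal Model Program}. Cambridge University Press, 2013.

\bibitem{Kraus} A. Kraus. Quelques remarques \`a propos des invariants $c_4$, $c_6$ et $\Delta$ d'une courbe elliptique. \emph{Acta Arith.}, 54:75--80, 1989.

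\bibitem{Kun} S. Kunzweiler. Differential forms on hyperelliptic curves with semistable reduction. \emph{Res. Number Theory}, 6, 2020.

\bibitem{KW} S. Kunzweiler and S. Wewers. Integral differential forms for superelliptic curves. arXiv:2003.12357.

\bibitem{Liu02} Q. Liu. \emph{Algebraic Geometry and Arithmetic Curves}. Oxford University Press, 2002.

\bibitem{Liu26} Q. Liu. Minimal Weierstrass models and regular models of hyperelliptic curves. arXiv:2603.19065.

\bibitem{Mac} A. Macintyre. On definable subsets of $p$-adic fields. \emph{J. Symbolic Logic}, 41:605--610, 1976.

\bibitem{MS} D. Maclagan and B. Sturmfels. \emph{Introduction to Tropical Geometry}. American Mathematical Society, 2015.

\bibitem{Mus} S. Muselli. Models and integral differentials of hyperelliptic curves. \emph{Glasgow Math. J.}, 66:382--439, 2024.

\bibitem{MN} M. Musta\c{t}\u{a} and J. Nicaise. Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton. \emph{Algebraic Geometry}, 2:365--404, 2015.

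\bibitem{PR} A. Prestel and P. Roquette. \emph{Formally $p$-adic Fields}. Lecture Notes in Mathematics 1050, Springer, 1984.

\bibitem{Stacks} The Stacks Project Authors. \emph{The Stacks Project}. \url{https://stacks.math.columbia.edu}.

\bibitem{Tem} M. Temkin. Metrization of differential pluriforms on Berkovich analytic spaces. arXiv:1410.3079.

\end{thebibliography}
\end{document}
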